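\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\OO{\mathcal O}
\newcommand\tp[1]{{}^t\!#1}
\newcommand\pat[1]{\mathsf{#1}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Nm{\operatorname{N}}
\newcommand\discr{\operatorname{discr}}
\newcommand\mat[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand\smat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Bounded periodic continued fractions from one rational]
{Uniformly bounded periodic continued fractions\\ built from a single rational number}
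\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mercat showed that $\Q[\sqrt\delta]$ contains a sequence of periodic continued
fractions, obtained by repeating fixed blocks, with partial quotients at most
$4\sqrt\delta+1$. His blocks are palindromic. We give a construction that needs
no palindrome. From one fraction $a/c$ with partial quotients at most $m$, where
$c^2-\delta b^2=\pm1$ and $c\ge33$, it produces such a sequence bounded by
$10m+26$. The bound thus becomes $O(R/\log R)$ in a field of large regulator $R$,
and $76$ in almost all the fields $\Q[\sqrt{c^2\pm1}]$. It becomes an absolute
constant under Zaremba's conjecture, of which a proof has been announced. We also
show that every period occurs as a block, and that $\gg\sqrt X$ fields with
$\delta\le X$ contain infinitely many periodic continued fractions bounded by $29$.
\end{abstract}

\maketitle
\tableofcontents

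\section{Introduction}

For every $n\ge0$, the purely periodic continued fraction with period
\begin{equation}\label{opening}
\begin{gathered}
1,1,15,2,1,1,29,2,\ (1,1,1,2,1,1,29,2)^n,\\
2,4,1,1,2,4,1,1,\ (2,11,1,1,2,4,1,1)^n,\\
1,1,8,2,1,1,1,2,\ (1,1,29,2,1,1,1,2)^n
\end{gathered}
\end{equation}
belongs to $\Q[\sqrt{5610}]$. Sequences that repeat fixed blocks and stay in one
field were found in every real quadratic field by Wilson \cite{Wi}, and then by
McMullen \cite{McM} and Mercat \cite{Me}. Their partial quotients are bounded,
but the bound grows like a power of the discriminant. Mercat's construction
starts from a symmetric period, and a given field has few of these to offer.

No block of \eqref{opening} is symmetric. The sequence is built from the rational
number $2/5=[0,2,2]$. We show that a single rational number is always enough.
This leaves much more choice, and so leads to much better bounds.

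\subsection{Continued fractions}
A \emph{word} is a finite sequence of positive integers, called its letters. We
write $\tp{\pat A}$ for the mirror image of a word $\pat A$, $\pat A^n$ for its
$n$-fold repetition, and $[\overline{\pat A}]$ for the purely periodic continued
fraction with period $\pat A$. A rational number is \emph{bounded by $m$} if it
can be written $[a_0,a_1,\dots,a_l]$ with $1\le a_i\le m$ for $i\ge1$.

\begin{define}
An \emph{$r$-block sequence} is a sequence
\[
[\overline{\pat A_1^n\pat B_1\,\pat A_2^n\pat B_2\cdots\pat A_r^n\pat B_r}],
\qquad n\ge1,
\]
that takes infinitely many values, the words $\pat A_j,\pat B_j$ being fixed.
It is \emph{bounded by $m$} if all their letters are at most $m$.
\end{define}

Mercat's main theorem \cite[Theorem 1.2]{Me} takes a quasi-palindromic word
$\pat A=(a_0,a_1,a_2,\dots,a_2,a_1)$ and gives a $2$-block sequence
$[\overline{\pat B\pat A^n\pat C\,\tp{\pat A}^n}]$ in the field of
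$[\overline{\pat A}]$. Applied to the period of $\sqrt\delta$, it gives the bound
$4\sqrt\delta+1$. A second construction \cite[Theorem 1.12]{Me} takes a fraction
$a/c$ with $c^2-\delta b^2=\pm1$ and gives \emph{one} periodic continued fraction
in $\Q[\sqrt\delta]$. In Section~\ref{s:proof} we obtain a conclusion of the first
kind from the hypothesis of the second.

\begin{thm}\label{main}
Let $b,c,\delta$ be positive integers with $c^2-\delta b^2=\pm1$ and $c\ge33$.
Suppose that $a/c$ is bounded by $m$ for some integer $a$ prime to $c$. Then
$\Q[\sqrt\delta]$ contains a $4$-block sequence bounded by $10m+26$.
\end{thm}

The theorem converts results on the following conjecture into bounds for block
sequences.

\begin{conj}[Zaremba]\label{zar}
There is a constant $M$ such that every positive integer is the denominator of a
reduced fraction bounded by $M$.
\end{conj}

\begin{cor}\label{bounds}\leavevmode
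\begin{enumerate}
\item There is an absolute constant $C$ such that every real quadratic field, of
regulator $R$, contains a $4$-block sequence bounded by $C(R+2)/\log(R+2)$.
\item For all $c$ in a set of density $1$, each of the fields $\Q[\sqrt{c^2-1}]$
and $\Q[\sqrt{c^2+1}]$ contains a $4$-block sequence bounded by $76$.
\item If Conjecture~\ref{zar} holds, then every real quadratic field contains a
$4$-block sequence bounded by the absolute constant $10M+26$.
\end{enumerate}
\end{cor}

Points (1) and (2) are unconditional. They use theorems of Moshchevitin, Murphy
and Shkredov \cite{MMS} and of Huang \cite{Hu}. As $R\ll\sqrt\delta\log\delta$,
the bound in (1) is always $O(\sqrt\delta)$. It is $o(\log\delta)$ when the
fundamental unit is bounded by a fixed power of $\delta$.

A proof of Conjecture~\ref{zar}, with a very large $M$, has been announced by
Shkredov \cite{Sh} for a class of denominators that includes the squarefree ones,
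and by Zhang \cite{Zh} in general. We have not verified these preprints, and no
proof below depends on them. Granting them, point (3) replaces $4\sqrt\delta+1$
by an absolute constant in every field. Mercat had already deduced from
Conjecture~\ref{zar} that each field contains infinitely many periodic continued
fractions with an absolute bound \cite[Theorem 1.11]{Me}. That deduction needs a
new fraction for each solution of the Pell equation, so it gives unrelated periods
and no block sequence. It also gives no infinitude when combined with the density
theorems of \cite{BK,Hu}, where the constants are small, because the solutions of
a Pell equation have density zero.

Our second result removes the symmetry hypothesis from the qualitative part of
Mercat's theorem.

\begin{thm}\label{any}
For every nonempty word $\pat A$, the field of $[\overline{\pat A}]$ contains a
$3$-block sequence in which $\pat A_1$ is a power of $\pat A$.
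\end{thm}

The shape of the sequence has to change here: for $\pat A=(1,3,5)$, no sequence
$[\overline{\pat B\pat A^n\pat C\,\tp{\pat A}^n}]$ stays in one field
(Proposition~\ref{converse}).

Finally, let $G_m(X)$ count the squarefree $\delta\le X$ with
$\delta\equiv3\pmod4$ for which $\Q[\sqrt\delta]$ contains infinitely many purely
periodic continued fractions bounded by $m$. Kadyrov, Kazin, Orynbassar and
Shynarbek \cite{KKOS} used Mercat's construction to prove
$G_m(X)\gg_{m,\eta}X^{d_m/2-\eta}$ for all $m\ge2$ and $\eta>0$. Here $d_m<1$ is
the Hausdorff dimension of the set of reals with partial quotients at most $m$.
We reach the exponent $1/2$.

\begin{thm}\label{count}
We have $G_{29}(X)\gg\sqrt X$ for large $X$.
\end{thm}

McMullen asked whether every real quadratic field contains infinitely many
periodic continued fractions bounded by $2$ (see \cite[Conjecture 1.5]{Me}). We do
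not settle this. Nor do we obtain a bound valid for all fields without
Conjecture~\ref{zar}.

\medskip
The paper is arranged as follows. Section~\ref{s:pos} explains how to pass from
matrices to words, and Section~\ref{s:proof} proves Theorem~\ref{main}.
Section~\ref{s:two} shows why two mirrored blocks call for a symmetric period.
Section~\ref{s:three} proves Theorem~\ref{any}, and Section~\ref{s:ex} writes out
explicit sequences, among them \eqref{opening}. Corollary~\ref{bounds} and
Theorem~\ref{count} are proved in Section~\ref{s:zar}.

\section{Positive matrices}\label{s:pos}

\subsection{Notation}
We follow \cite[Section 2]{Me}. Put
\[
T_h=\mat011h,\qquad S_0=\mat0{-1}10,\qquad \discr M=(\Tr M)^2-4\det M .
\]
The matrix of a word $\pat W=(w_1,\dots,w_l)$ is
$T_{\pat W}=T_{w_1}\cdots T_{w_l}$, and its transpose is the matrix of
$\tp{\pat W}$. A matrix is \emph{positive} if it is the matrix of a nonempty word.
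We use three classical facts; see \cite[Proposition 2.3 and Remark 2.4]{Me} for
the first two and \cite{Pe} for reduction theory.
\begin{itemize}
\item A matrix $\smat pqrs\in GL_2(\Z)$ with $0\le p\le q\le s$ and $p\le r\le s$
is positive.
\item Let $x=[\overline{\pat W}]$. Then $x>1$ and $-1<\bar x<0$, where $\bar x$ is
the Galois conjugate. The columns $\tp(1,x)$ and $\tp(1,\bar x)$ are eigenvectors
of $T_{\pat W}$, the first for the dominant eigenvalue. This eigenvalue generates
the field $\Q[x]$.
\item Every matrix of $SL_2(\Z)$ with trace greater than $2$ is conjugate in
$GL_2(\Z)$ to a positive matrix.
\end{itemize}

For a row vector $v$ and a real matrix $M$ with $\discr M>0$, put
\[
\mu_M(v)=\frac{\sqrt{\discr M}}{|\det(v,vM)|}.
\]
The next lemma is the usual comparison between partial quotients and the minimum
of a quadratic form.

\begin{lemma}\label{letters}
Let $\Lambda\subset\R^2$ be a lattice of row vectors, of covolume $q$, with
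$\Lambda M=\Lambda$. Suppose that $M$ has matrix $\pm T_{\pat W}$ in a basis of
$\Lambda$. Then each letter of $\pat W$ is less than $q\,\mu_M(v)$ for some
nonzero $v\in\Lambda$.
\end{lemma}

\begin{proof}
The product $q\,\mu_M(v)$ does not depend on the coordinates. So we may take
$\Lambda=\Z^2$ and $M=T_{\pat W}$, and rotate $\pat W$ so that the given letter is
the first. The number $x=[\overline{\pat W}]$ is a root of
$M_{12}X^2+(M_{11}-M_{22})X-M_{21}$. Hence
$w_1<x-\bar x=\sqrt{\discr M}/M_{12}=\mu_M((1,0))$.
\end{proof}

The products we shall build are not positive. The following lemma turns them into
words.

\begin{lemma}\label{words}
Let $A_1,\dots,A_r\in SL_2(\Z)$ have traces greater than $2$ and dominant
eigenvalues $\rho_1,\dots,\rho_r$. Let $G_1,\dots,G_r\in GL_2(\Z)$, and put
$M_n=A_1^nG_1\cdots A_r^nG_r$. Assume that
\begin{enumerate}
\item[(i)] $(\rho_1\cdots\rho_r)^{-n}\Tr M_n$ does not tend to $0$;
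\item[(ii)] $A_1$ does not commute with $G_r^{-1}A_rG_r$.
\end{enumerate}
Then there are an integer $n_0\ge0$ and an $r$-block sequence whose $n$-th period
has a matrix conjugate in $GL_2(\Z)$ to $\pm M_{n+n_0}$. If $A_1$ is positive, we
may take its word for $\pat A_1$.
\end{lemma}

\begin{proof}
After conjugating each $A_j$ and changing the $G_j$ accordingly, we may assume
that $A_j$ is the matrix of a word $\pat A_j$. Then
$\rho_j^{-n}A_j^n\to p_j\,\tp q_j$, where $p_j$ and $q_j$ are dominant
eigenvectors of $A_j$ and $\tp A_j$. Each has positive coordinates, the second
larger than the first. Put $\gamma_j=\tp q_jG_jp_{j+1}$, with indices modulo $r$.
The quantity in (i) tends to $\gamma_1\cdots\gamma_r$, so no $\gamma_j$ vanishes.
Since
\[
(\rho_j\rho_{j+1})^{-k}A_j^kG_jA_{j+1}^k\longrightarrow\gamma_j\,p_j\,\tp q_{j+1},
\]
we can fix $k$ and signs so that every $B_j=\pm A_j^kG_jA_{j+1}^k$ is positive.
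Let $\pat B_j$ be its word. Then
\[
M_n':=A_1^nB_1\cdots A_r^nB_r=\pm A_1^{-k}M_{n+2k}A_1^k .
\]

Suppose that the continued fraction attached to $M_n'$ takes a value $x$ for
infinitely many $n$. The limit of $(\rho_1\cdots\rho_r)^{-n}M_n'$ is a multiple of
$p_1\,\tp q_rB_r$ with nonzero trace. Its image must be spanned by $\tp(1,x)$ and
its kernel by $\tp(1,\bar x)$. The image is an eigenline of $A_1$, and the kernel
is an eigenline of $B_r^{-1}A_rB_r$. By Galois conjugation these two matrices have
the same eigenlines, so they commute. This contradicts (ii). Hence the sequence
takes infinitely many values.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

Write $e=c^2-\delta b^2=\pm1$ and $\varepsilon=c+b\sqrt\delta$, and put
\[
E_h=\mat0{-e}1h .
\]
The eigenvalues of $E_{2c}$ are $\varepsilon$ and $\bar\varepsilon$.

Here is the idea. The matrices $E_{kc}$ are all congruent modulo $c$, so they all
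act in the same way on the lattice $y\equiv ax\pmod c$. Seen from this lattice, a
large entry $kc$ is replaced by a copy of the expansion of $a/c$. We therefore
look for long products of matrices $E_{kc}$, with $k$ in a fixed finite set, that
have the trace of a power of $E_{2c}$. Our set contains fractions with denominator
$3$, and this costs a factor $9$ in the bound. Put
\[
P=E_{-3c}E_{-4c/3}=\mat{-e}{4ec/3}{-3c}{4c^2-e},\qquad
Q=E_{c/3}E_{12c}=\mat{-e}{-12ec}{c/3}{4c^2-e},
\]
and
\[
H_n=P^n\,E_{-c}E_{8c}\,Q^n\,E_{-c}.
\]
Both $P$ and $Q$ are conjugate to $E_{2c}^2$ by diagonal matrices.

\begin{lemma}\label{identity}
For all $n\ge0$ we have $\Tr H_n=\Tr E_{2c}^{4n+3}$. Hence the eigenvalues of
$H_n$ are $\varepsilon^{4n+3}$ and $\bar\varepsilon^{\,4n+3}$.
\end{lemma}

\begin{proof}
We prove the equality as an identity between polynomials in $c$. Let
$D=\operatorname{diag}(\sqrt{-1},1)$. Then
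$\smat0{-1}1h=\sqrt{-1}\,DT_{h/\sqrt{-1}}D^{-1}$, and both sides of the equality
have $4n+3$ factors. So it is enough to treat $e=-1$, where $E_h=T_h$.

By Cayley--Hamilton, $T_{2c}^{2n}=wI+vT_{2c}^{-1}$ for some scalars $v,w$. Then
\[
T_{2c}^{2n}=\mat{w-2cv}vvw,\quad
P^n=\mat{w-2cv}{-\frac23v}{-\frac32v}w,\quad
Q^n=\mat{w-2cv}{6v}{\frac16v}w,
\]
and therefore
\begin{align*}
T_{-c}P^nT_{-c}&=\mat w{-\frac32v-cw}{-\frac23v-cw}{\frac16cv+(1+c^2)w},\\
T_{8c}Q^n&=\mat{\frac16v}w{w-\frac23cv}{6v+8cw}.
\end{align*}
The trace of the product of these two matrices is
\begin{align*}
\Tr H_n&=(8c^3+6c)w^2+(8c^2+4)vw+2cv^2\\
&=w^2\Tr T_{2c}^3+2vw\Tr T_{2c}^2+v^2\Tr T_{2c}
=\Tr\bigl(T_{2c}^3(wI+vT_{2c}^{-1})^2\bigr),
\end{align*}
which is $\Tr T_{2c}^{4n+3}$. For either sign $e$ the determinants also agree,
which gives the eigenvalues.
\end{proof}

The hypothesis on $a/c$ is used only through the next lemma. It is well known and
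goes back to Korobov; compare \cite[Lemma 2]{MMS}.

\begin{lemma}\label{hyperbola}
If $x,y$ are nonzero integers with $y\equiv\pm ax\pmod c$, then $|xy|\ge c/(m+2)$.
\end{lemma}

\begin{proof}
We may assume $x>0$ and write $|y|=|ax-pc|$. Dividing $x,y,p$ by $\gcd(p,x)$, we
may also assume that $p/x$ is reduced. We have $|xy|/c=x^2|a/c-p/x|$. If this is
less than $1/2$, then by Legendre's criterion $p/x$ is a convergent $p_i/q_i$ of
$a/c=[a_0,\dots,a_l]$, with $i<l$. In that case
$c/|xy|=[a_{i+1},\dots,a_l]+q_{i-1}/q_i\le m+2$.
\end{proof}

Let $q=c/3$ if $3\mid c$, and $q=c$ otherwise. The lattice
\[
\Lambda=\{(x,y)\in\Z^2:\ y\equiv ax\pmod q\}
\]
has covolume $q$. Fix a positive multiple $n$ of $6$. Let $(k_i)_{i\in\Z}$ be the
sequence of period $4n+3$ with
\[
(k_1,\dots,k_{4n+3})=\bigl((-3,-\tfrac43)^n,\ -1,\ 8,\ (\tfrac13,12)^n,\ -1\bigr),
\]
so that $H_n=E_{k_1c}\cdots E_{k_{4n+3}c}$. Extend a nonzero vector
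$(x_0,x_1)\in\Lambda$ to a sequence $(x_i)_{i\in\Z}$ by
\begin{equation}\label{rec}
(x_i,x_{i+1})=(x_{i-1},x_i)E_{k_ic},\quad\text{that is,}\quad
x_{i+1}=k_ic\,x_i-e\,x_{i-1}.
\end{equation}
When $3\nmid c$, congruences modulo $q$ are read in $\Z[\frac13]$.

\begin{lemma}\label{integral}\leavevmode
\begin{enumerate}
\item The matrices $P^6$, $Q^6$, $E_{-c}E_{8c}$ and $E_{-c}^2$ lie in $SL_2(\Z)$
and are congruent to $\pm I$ modulo $q$.
\item Every $x_i$ lies in $\frac13\Z$. It is an integer if $3\mid c$ or if
$k_i\notin\{-3,12\}$.
\item If $i$ is even and $j=i\pm1$, then $x_j\equiv\pm ax_i\pmod q$ for one of the
two signs.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $E_{k_ic}$ is congruent to $E_0$ modulo $q$, and $E_0^2=-eI$. This gives the
congruences in (1) and (3). If $3\mid c$, every $E_{k_ic}$ lies in $GL_2(\Z)$ and
we are done.

Suppose $3\nmid c$. The matrices $P$ and $Q$ have determinant $1$ and trace
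$\tau=4c^2-2e$. So $P^j=U_jP-U_{j-1}I$, and likewise for $Q$, where the integers
$U_j$ are given by $U_0=0$, $U_1=1$, $U_{j+1}=\tau U_j-U_{j-1}$. Since
$U_6=\tau(\tau^2-1)(\tau^2-3)$ is divisible by $3$, the matrices $P^6$ and $Q^6$
are integral. This proves (1).

As $6\mid n$, the vector $(x_i,x_{i+1})$ is integral except possibly in the
interior of a factor $P^n$ or $Q^n$. The only entry of $P^j$ that can have a
denominator is the upper right one. Hence $\Z^2P^j\subset\Z\times\frac13\Z$, and
for $0<j<n$ the second coordinate has an index $i$ with $k_i=-3$. Similarly
$\Z^2Q^j\subset\frac13\Z\times\Z$, and for $0<j<n$ the first coordinate has an
index $i$ with $k_i=12$. This proves (2).
\end{proof}

By point (2), there is an index at which $|x_i|$ is minimal.

\begin{lemma}\label{estimate}
Let $i$ be such an index, and put $\mu=\mu_{H_n^2}((x_0,x_1))$. Then
\[
\mu\le\frac{10}9\left(\frac1{|x_ix_{i-1}|}+\frac1{|x_ix_{i+1}|}\right)
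\ \text{ if }x_i\ne0,\qquad
\mu\le\frac{|k_i|c+\frac15}{x_{i+1}^2}\ \text{ if }x_i=0.
\]
\end{lemma}

\begin{proof}
Put $h_j=k_jc$, so that $|h_j|\ge c/3\ge11$. The maps $z\mapsto\pm1/(h_j\pm z)$
send $[-\frac1{10},\frac1{10}]$ into itself. Taking fixed points of their
composites over one period, we obtain periodic sequences in this interval with
\[
\phi_j=\frac e{h_{j+1}-\phi_{j+1}},\qquad\gamma_{j+1}=\frac1{h_j-e\gamma_j}.
\]
Put $\psi_j=h_j-e\gamma_j$. Right multiplication by $E_{h_{j+1}}$ sends the lines
spanned by $(1,\phi_j)$ and $(1,\psi_j)$ to those spanned by $(1,\phi_{j+1})$ and
$(1,\psi_{j+1})$. So $(1,\phi_i)$ and $(1,\psi_i)$ are left eigenvectors of
$M=E_{h_{i+1}}\cdots E_{h_{i+8n+6}}$.

The matrices $E_h$ have determinant $\pm1$, so $\mu=\mu_M((x_i,x_{i+1}))$. Writing
$(x_i,x_{i+1})$ in the basis of eigenvectors gives
\[
\mu=\frac{|\psi_i-\phi_i|}{|yz|},\qquad y=x_{i+1}-\phi_ix_i,\qquad
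z=x_{i+1}-\psi_ix_i=-e(x_{i-1}-\gamma_ix_i).
\]
If $x_i=0$, this is the second bound. Otherwise $y-z=(\psi_i-\phi_i)x_i$ gives
$\mu=|1/z-1/y|/|x_i|$. By minimality, $|y|\ge\frac9{10}|x_{i+1}|$ and
$|z|\ge\frac9{10}|x_{i-1}|$, and the first bound follows.
\end{proof}

\begin{lemma}\label{final}
We have $q\mu<10m+27$.
\end{lemma}

\begin{proof}
Suppose first that $x_i\ne0$, so that no term of the sequence vanishes. By
Lemma~\ref{integral}, we may apply Lemma~\ref{hyperbola} to any two consecutive
terms multiplied by $3$. Thus
\[
|x_ix_{i\pm1}|\ge\frac c{9(m+2)}.
\]
Lemma~\ref{integral}(2) also shows that $|k_i|x_i^2\ge\frac13$. By \eqref{rec},
the larger of the two products $|x_ix_{i\pm1}|$ is then at least
$\frac12|k_i|c\,x_i^2\ge c/6$. Since $q\le c$, we get
\[
q\mu\le\tfrac{10}9\bigl(9(m+2)+6\bigr)<10m+27 .
\]

Now suppose that $x_i=0$. Then $x_{i+1}\neq0$, and $x_{i+1}\equiv0\pmod q$ because
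$a$ is prime to $q$. If $x_{i+1}$ is an integer, then $|x_{i+1}|\ge q\ge c/3$ and
$q\mu\le(12c+\frac15)/q<37$. If it is not, then $q=c$ and $|x_{i+1}|\ge c/3$.
Moreover $k_{i+1}\in\{-3,12\}$, which forces $|k_i|\le\frac43$. Hence
$q\mu\le9(\frac43c+\frac15)/c<13$. Both bounds suffice, as $m\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $E=E_{-c}$ and $F=E_{-c}E_{8c}$. For $j\ge1$ we have
\[
H_{6j}^2=(P^6)^j\,F\cdot(Q^6)^j\,I\cdot(EP^6E^{-1})^j\,(EFE^{-1})
\cdot(EQ^6E^{-1})^j\,E^2 .
\]
By Lemma~\ref{integral}(1), each of these eight factors lies in $SL_2(\Z)$ and is
congruent to $\pm I$ modulo $q$, so it preserves $\Lambda$. We write them in a
basis of $\Lambda$ and apply Lemma~\ref{words} with $r=4$.

The four repeated matrices have dominant eigenvalue $\varepsilon^{12}$, and
$H_{6j}^2$ has dominant eigenvalue $\varepsilon^{48j+6}$ by Lemma~\ref{identity}.
This gives (i). If (ii) failed, $P$ and $E^{-1}QE$ would have the same eigenlines.
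They have the same eigenvalues, so we would get $E^{-1}QE=P^{\pm1}$. This is
false, since the lower left entries are $12c$ and $\mp3c$.

We obtain a $4$-block sequence. It lies in $\Q[\sqrt\delta]$, because the dominant
eigenvalues of its matrices are powers of $\varepsilon$. By Lemmas~\ref{letters}
and~\ref{final}, its letters are at most $10m+26$.
\end{proof}

\section{Continued fractions of the form
$[\overline{\pat B\pat A^n\pat C\,\tp{\pat A}^n}]$}\label{s:two}

We now explain why we gave up the shape used in \cite{Me}. The \emph{discriminant}
of a quadratic irrational is that of its primitive integer polynomial. The first
step of the proof below follows \cite[Section 4]{Me}.

\begin{prop}\label{converse}
Suppose that the discriminant $D$ of $[\overline{\pat A}]$ is fundamental. If the
numbers $[\overline{\pat B\pat A^n\pat C\,\tp{\pat A}^n}]$, $n\ge1$, all lie in
one quadratic field, then $\tp{\pat A}$ is a cyclic permutation of $\pat A$.
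\end{prop}

\begin{proof}
Let $A,B,C$ be the matrices of the three words. Replacing $\pat A$ by $\pat A^2$,
we may assume $\det A=1$. Then $\tp A=S_0A^{-1}S_0^{-1}$, so $BA^nC\,\tp A^n$ is
conjugate to $M_n=B'A^nC'A^{-n}$, where $B'=S_0^{-1}B$ and $C'=CS_0$. Let $d,d'$
be the determinants of $B',C'$.

Put $x=[\overline{\pat A}]$ and $K=\Q[x]$. Since $D$ is fundamental, $L=\Z+\Z x$
is a fractional ideal of $\OO_K$. Identify the row $(r,s)$ with $r+sx$. Then $A$
acts as multiplication by a unit $\varepsilon>1$ of norm $1$. The matrices $B'$
and $C'$ act as
\[
f(z)=\alpha z+\beta\bar z,\qquad f'(z)=\alpha'z+\beta'\bar z,
\]
with coefficients in $K$ that satisfy $\Nm\alpha-\Nm\beta=d$ and
$\Nm\alpha'-\Nm\beta'=d'$. With $u=\beta\bar\beta'$ we find
\[
\Tr M_n=\Tr(\alpha\alpha')+u\varepsilon^{2n}+\bar u\varepsilon^{-2n}.
\]
This tends to $+\infty$, so $u>0$. The dominant eigenvalue $\eta_n$ of $M_n$
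equals $u\varepsilon^{2n}+\Tr(\alpha\alpha')+o(1)$, and it is a unit of a fixed
real quadratic field. The positive units of that field are discrete in $\R_{>0}$,
so $\eta_{n+1}/\eta_n=\varepsilon^2$ for large $n$. It follows that
$\eta_n=u\varepsilon^{2n}$ for large $n$. Hence $u$ is a unit of norm $dd'$, and
$\Tr(\alpha\alpha')=0$.

If $z,w$ is a basis of $L$, then $\beta(\bar zw-z\bar w)=wf(z)-zf(w)\in L^2$, and
$\bar zw-z\bar w$ generates the ideal $\sqrt D\,L\bar L$. So
$\mathfrak b=\beta\sqrt D\,\bar LL^{-1}$ is an integral ideal. The same holds for
$\mathfrak b'=\beta'\sqrt D\,\bar LL^{-1}$, and
$\mathfrak b\bar{\mathfrak b}'=(D)$. Thus $\mathfrak b$ is a product of ramified
primes, and is determined by its norm $D|\Nm\beta|$.

If $\alpha=0$, this norm is $D$, so $\mathfrak b=(\sqrt D)$. Otherwise
$\Nm\beta\Nm\beta'=dd'$ gives $\Nm\alpha'=d'\Nm\alpha/\Nm\beta$, and so
$\Nm(\alpha\alpha')=d'(\Nm\alpha)^2/\Nm\beta\neq0$. As
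$\alpha\alpha'\in\Q\sqrt D$, the norm of $\mathfrak b$ is then a square $k^2$, and
$\mathfrak b=(k)$. In both cases $\mathfrak b$ is principal, so $L$ and $\bar L$
are homothetic. Therefore $x$ is $GL_2(\Z)$-equivalent to $-1/\bar x$, which is
$[\overline{\tp{\pat A}}]$ by Galois' theorem. By Serret's theorem the two periods
differ by a cyclic permutation. (See \cite{Pe} for both theorems.)
\end{proof}

\begin{ex}
The number $[\overline{1,3,5}]$ is a root of $8X^2-9X-2$, whose discriminant $145$
is fundamental. So no sequence of this shape with $\pat A=(1,3,5)$ stays in one
field.
\end{ex}

\begin{rem}
If $D$ is prime, the class number is odd, so the ideal $L$ in the proof is
principal. Then $\pat A$ is a period of $(1+\sqrt D)/2$ and has a letter greater
than $\sqrt D-2$. For this shape and for blocks of fundamental discriminant, the
order $\sqrt\delta$ of Mercat's bound therefore cannot be improved.
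\end{rem}

\section{Continued fractions of the form
$[\overline{\pat A_1^n\pat B_1\pat A_2^n\pat B_2\pat A_3^n\pat B_3}]$}
\label{s:three}

With three blocks there is an identity that asks nothing of the period.

\begin{lemma}\label{three}
Let $(\lambda_1,\lambda_2,\lambda_3)=(1,-6,15)$, let $t^2-\beta\gamma=1$, and put
\[
A_j=\mat t{\lambda_j\beta}{\gamma/\lambda_j}t\qquad(j=1,2,3).
\]
Then $\Tr(A_1^nA_2^nA_3^n)=\Tr A_1^{3n}$ for all $n\ge0$.
\end{lemma}

\begin{proof}
The matrices $A_j^n$ have the same form, with other values of $t,\beta,\gamma$, so
we may take $n=1$. Expanding the product gives
\[
\Tr(A_1A_2A_3)=2t^3+t\beta\gamma\sum_{i\ne j}\frac{\lambda_i}{\lambda_j}.
\]
The sum equals $(1-6+15)(1-\frac16+\frac1{15})-3=6$. This is also its value when
all the $\lambda_j$ are $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{any}]
Let $A_1$ be the matrix of $\pat A^2$. Write $A_1=tI+\Omega$ with $\Tr\Omega=0$,
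so that $\Omega^2$ is scalar. Take a nonzero column $v\in\Q^2$. In the basis
$(v,\Omega v)$, the matrix $A_1$ has equal diagonal entries and nonzero
off-diagonal entries. Lemma~\ref{three} then gives conjugates
$A_2,A_3\in SL_2(\Q)$ of $A_1$ with $\Tr(A_1^nA_2^nA_3^n)=\Tr A_1^{3n}$. Since
$\lambda_3\ne\pm\lambda_1$, the matrices $A_1$ and $A_3$ have different eigenlines.

As in Lemma~\ref{integral}, we have $A_j^k=U_kA_j-U_{k-1}I$, now with $\tau=2t$.
The sequence $(U_k)$ is purely periodic modulo any integer, and $U_0=0$. So there
is $k\ge1$ for which $A_2^k$ and $A_3^k$ are integral. Lemma~\ref{words} applies
to $A_1^k,A_2^k,A_3^k$ with $G_1=G_2=G_3=I$. The matrices of the resulting
sequence have the eigenvalues of powers of $A_1$, so the sequence lies in the
field of $[\overline{\pat A}]$.
\end{proof}

\section{Examples}\label{s:ex}

For suitable fields no denominators occur. The words can then be written down, and
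the bound loses no factor. For integers $b\ge2$ and $k\ge2$, put
\[
\pat J_b(k)=(b-1,1,k-1,b),\qquad\pat J_b(-k)=(b,k-1,1,b-1).
\]
These are the central words of the folding lemma \cite{vdPS}, and they appear in
\cite[Proposition 5.4]{Me}. With $J_k=\smat0{-1}1k$, a direct computation gives
\begin{equation}\label{fold}
T_{\pat J_b(k)}=\pm\mat k{bk+1}{bk-1}{b^2k}=\pm T_bJ_kT_b\qquad(|k|\ge2).
\end{equation}

\begin{prop}\label{explicit}
Let $b,b'\ge2$, let $e=\pm1$, and let $\pat U$ be any word, of length $l\ge0$. Let
$c$ be the denominator of $[0,b,\pat U,b']$, and put $d=(-1)^l$. Define the words
\[
\langle k,k'\rangle=\pat U\ \pat J_{b'}(k)\ \tp{\pat U}\ \pat J_b(dek').
\]
Then the continued fractions
\[
\Bigl[\,\overline{\langle16,30\rangle\,\langle2,30\rangle^n\,
\langle-5,-5\rangle\,\langle-12,-5\rangle^n\,
\langle9,2\rangle\,\langle30,2\rangle^n}\,\Bigr],\qquad n\ge0,
\]
lie in $\Q\bigl[\sqrt{15(15c^2-e)}\bigr]$ and take infinitely many values. If the
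letters of $(b,\pat U,b')$ are at most $m$, their partial quotients are at most
$\max(m,29)$.
\end{prop}

\begin{proof}
The bound is clear. Let $W=T_bT_{\pat U}T_{b'}$, which has determinant $d$ and
lower right entry $c$. Put $v=\tp(0,1)$ and $p=Wv$. We have $J_k=S_0+kv\,\tp v$
and $WS_0\,\tp W=dS_0$. By \eqref{fold}, up to sign,
\[
T_b\,T_{\langle k,k'\rangle}\,T_b^{-1}=WJ_k\,\tp W\,J_{dek'}
=-d\,(I+kN_1)(I+k'N_2),
\]
where $N_1=-d\,p\,\tp p\,S_0$ and $N_2=-de\,S_0v\,\tp v$. These two matrices are
nilpotent, and $Y:=\Tr(N_1N_2)=-ec^2$ is not zero. In a suitable basis taken from
their kernels, $N_1=\smat0100$ and $N_2=\smat00Y0$. In this basis put
\begin{align*}
A_j&=(I+\lambda_jN_1)\Bigl(I+\frac{30}{\lambda_j}N_2\Bigr)(I+\lambda_jN_1)\\
&=\mat{1+30Y}{\lambda_j(2+30Y)}{30Y/\lambda_j}{1+30Y},
\end{align*}
with $\lambda_j$ as in Lemma~\ref{three}. The pairs $(2\lambda_j,30/\lambda_j)$
are $(2,30)$, $(-12,-5)$ and $(30,2)$. The sums $\lambda_3+\lambda_1$,
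$\lambda_1+\lambda_2$ and $\lambda_2+\lambda_3$ are $16$, $-5$ and $9$. So the
matrix of the $n$-th period is conjugate to $\pm A_1^{n+1}A_2^{n+1}A_3^{n+1}$. By
Lemma~\ref{three}, its eigenvalues generate the same field as those of $A_1$, and
$\discr A_1=16c^2\cdot15(15c^2-e)$.

Suppose that one value occurred for infinitely many $n$. Its periodic expansion
would contain arbitrarily high powers of both $\langle2,30\rangle$ and
$\langle-12,-5\rangle$. These words have the same length, so they would be cyclic
permutations of each other. But the sums of their letters differ by $15$.
\end{proof}

\begin{ex}
Take $b=b'=2$, $\pat U$ empty and $e=1$. Then $c=5$, and we obtain
\eqref{opening}. Each of the three blocks has trace $1498$, and
$1498^2-4=20^2\cdot5610$. For $n=0$ the period has trace
$3\,361\,513\,498=1498^3-3\cdot1498$.
\end{ex}

\section{Zaremba's conjecture}\label{s:zar}

We use two known results towards Conjecture~\ref{zar}. The second improves a
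theorem of Bourgain and Kontorovich \cite{BK}, who had the bound $50$.

\begin{thm}[Moshchevitin--Murphy--Shkredov \cite{MMS}]\label{mms}
There are absolute constants $p_0$ and $C_0$ with the following property. If all
prime factors of $c>1$ exceed $p_0$, then some reduced fraction $a/c$ is bounded
by $C_0\log c/\log\log c$.
\end{thm}

\begin{thm}[Huang \cite{Hu}]\label{huang}
The denominators of the reduced fractions bounded by $5$ form a set of density $1$
in the positive integers.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{bounds}]
(1) We may assume $p_0\ge33$. Let $N$ be the product of the primes up to $p_0$,
and put $j=(4N^2)!$. Let $K=\Q[\sqrt\delta]$ with $\delta$ squarefree, and let
$\varepsilon_0=\exp R$ be its fundamental unit. The ring $\OO_K/2N\OO_K$ has
$4N^2$ elements, so $\varepsilon_0^j\equiv1\pmod{2N}$. Since
$2\OO_K\subset\Z[\sqrt\delta]$, we can write $\varepsilon_0^j=c+b\sqrt\delta$ with
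positive integers $c\equiv1$ and $b\equiv0\pmod N$. Then $c>1$, all prime factors
of $c$ exceed $p_0$, and $\log c\le jR$. As $j$ is an absolute constant,
Theorems~\ref{mms} and~\ref{main} give the result.

(2) Apply Theorem~\ref{main} with $b=1$, $\delta=c^2\pm1$ and $m=5$ to the
integers $c\ge33$ given by Theorem~\ref{huang}.

(3) Apply Theorem~\ref{main} to any solution of $c^2-\delta b^2=1$ with $c\ge33$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Let $c$ be a large integer given by Theorem~\ref{huang}, say the denominator of
$[0,a_1,\dots,a_l]$ with all $a_i\le5$. If $a_l=1$, replace $(a_{l-1},1)$ by
$a_{l-1}+1$. If $a_1=1$, replace $(1,a_2)$ by $a_2+1$. Neither operation changes
the denominator, and we obtain a word $(b,\pat U,b')$ with $b,b'\ge2$ and letters
at most $6$. By Proposition~\ref{explicit} with $e=-1$, the field
$\Q[\sqrt{\delta_c}]$, where $\delta_c=15(15c^2+1)$, contains infinitely many
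purely periodic continued fractions bounded by $29$.

For even $c$ we have $\delta_c\equiv3\pmod4$, and $15c^2+1$ is prime to $30$. For
a prime $p\ge7$, at most $2(Z/p^2+1)$ integers $c\le Z$ satisfy
$p^2\mid15c^2+1$, and none do if $p>4Z$. Since $\sum_{p\ge7}p^{-2}<1/6$, these
primes exclude at most $Z/3+o(Z)$ values of $c$. Theorem~\ref{huang} excludes
$o(Z)$ more. So at least $Z/6-o(Z)$ even integers $c\le Z$ give distinct
squarefree $\delta_c$ with the required property. For $Z=\sqrt{X/240}$ these
satisfy $\delta_c\le X$, and the theorem follows.
\end{proof}

\end{document}
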